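\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\asy}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Bose-Hubbard model without non-degeneracy]{Derivation of the Bose-Hubbard model without a non-degeneracy hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the stationary nonlinear Schr\"odinger equation (NLSE) in dimension one, with a periodic potential and nonlinearity $|\phi|^{2\sigma}\phi$, in the semiclassical limit. Fukuizumi and Sacchetti proved that a soliton of the Bose-Hubbard equation approximates a solution of the NLSE, provided that it is non-degenerate and $\sigma\ge 1/2$. We prove this for all $\sigma>0$ and for \emph{all} solitons, at every energy outside a countable set. We also compute the first correction: the error in $H^1$ has the exact order $\beta\hbar^{-3/2}|\log\hbar|$, where $4\beta$ is the width of the first band. The countable set cannot be replaced by a finite one, since for every potential and every $\sigma$ the approximation fails at infinitely many energies.

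\bigskip

{\it AMS classification (MSC 2020):} 35Q55; 81Q20; 37C29
\end{abstract}

\maketitle

\section{Introduction}

In the mean field description, the stationary states $e^{-i\lambda t/\hbar}\phi(x)$ of a Bose-Einstein condensate in a one-dimensional optical lattice solve the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{NLS}
\lambda\phi=H\phi+\gamma|\phi|^{2\sigma}\phi ,\qquad H=-\hbar^2\partial_x^2+V(x).
\end{equation}
Here $V$ is periodic, $\gamma\in\R$ and $\sigma>0$; the Gross-Pitaevskii equation is the case $\sigma=1$. When $\hbar$ is small, one expects that $\phi\approx\sum_jF_ju_j$, where the $u_j$ are Wannier functions of the first band. The coefficients should solve the stationary equation of the mean field Bose-Hubbard model, which is the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS}
EF_j-F_{j+1}-F_{j-1}+\eta|F_j|^{2\sigma}F_j=0,\qquad j\in\Z .
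\end{equation}
The numbers $E$ and $\eta$ measure the energy and the interaction in units of the hopping coefficient $\beta$.

This reduction was justified by Pelinovsky, Schneider and MacKay \cite{PSM} for cubic nonlinearity and piecewise constant potentials. Fukuizumi and Sacchetti \cite[Theorem 1]{FS} treated general potentials with one non-degenerate well per period. They assume that $\sigma\ge1/2$ and that the linearization of \eqref{DNLS} at the given solution $F$ is invertible (their Hypothesis 3). They obtain a solution of \eqref{NLS} whose $H^1$ distance from $\sum F_ju_j$ is $\asy(e^{-\alpha/\hbar})$ for some $\alpha<S_0/2$, where $S_0$ is the Agmon distance between neighbouring wells. Related results concern tilted lattices \cite{S1} and the time-dependent equation \cite{PS,S2}.

The invertibility hypothesis is checked in \cite{FS} for single-site solutions with $|\eta|$ large, that is, near the anticontinuum limit of MacKay and Aubry \cite{MA}. Away from this limit, \eqref{DNLS} has a great variety of multi-site and sign-changing solutions, and numerical work shows accumulating bifurcations among them \cite{ABK}.

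The aim of this paper is to decide whether the hypothesis is needed. Theorem \ref{Main} gives the following answer, for every $\sigma>0$.
\begin{itemize}
\item[-] For all $|E|>2$ outside a bounded countable set, which depends only on $\sigma$, every real $\ell^2$ solution of \eqref{DNLS} approximates a locally unique solution of \eqref{NLS}.
\item[-] The error in $H^1$ is bounded above and below by multiples of $\beta\hbar^{-3/2}|\log\hbar|$. This quantity is $e^{-(S_0+o(1))/\hbar}$.
\item[-] At infinitely many energies there is a solution of \eqref{DNLS} with no solution of \eqref{NLS} near it, whatever the potential.
\end{itemize}

Degenerate solutions of \eqref{DNLS} are homoclinic tangencies of a map of the plane. The idea of excluding a persistent tangency by continuing it through complex parameters comes from Buzzard, Hruska and Ilyashenko \cite{BHI}, who proved the Kupka-Smale theorem for polynomial automorphisms of $\C^2$. Their theorem concerns the whole space of maps of a given degree. Here only $E$ may vary, and the nonlinearity is in general not analytic. We therefore allow a different branch of $F_j^{2\sigma}$ at each site and use a maximum principle which keeps away from the branch points. For the linear problem we use the exact correspondence between Schr\"odinger operators and Jacobi matrices obtained by cutting at the lattice points (see e.g.\ \cite{Ex}), and we orthonormalize as in \cite{C,FS}.

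Throughout, $\hbar$ is small and $C,c$ are positive constants independent of $\hbar$. We write $f\asymp g$ for $cg\le f\le Cg$, and we set
\[
s=2\sigma,\quad p=s+1,\quad s'=\min(s,1),\quad N(t)=|t|^st,\quad (\T F)_j=F_{j+1}+F_{j-1}.
\]
For sequences, $\|\cdot\|$ is the $\ell^2$ norm and $N$ acts componentwise.

Section \ref{Sec2} contains the semiclassical estimates for $H$. In Section \ref{Sec3} we state the main theorem, prove the error estimate, show that degenerate solutions are countable, and construct the counterexamples.

\section{Semiclassical results for the linear problem}\label{Sec2}

The potential is as in \cite{FS}.

\begin{hypothesis}\label{H1}
$V\in C^2(\R)$ has period $a>0$, vanishes on $a\Z$ and is positive elsewhere. Moreover $V''(0)=2\omega^2$ with $\omega>0$.
\end{hypothesis}

Let $S_0=\int_0^a\sqrt V\,dx$. We write the first band of $H$ as $[\lambda_*-2\beta,\lambda_*+2\beta]$ and put
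\[
\eps=\beta/\hbar,\qquad \mu_*=\lambda_*/\hbar .
\]
We work in the variable $y=x/\sqrt\hbar$. The unitary map $\phi\mapsto\tilde\phi(y)=\hbar^{1/4}\phi(\sqrt\hbar\,y)$ turns $H/\hbar$ into $\tilde H=-\partial_y^2+\tilde V$, where $\tilde V(y)=V(\sqrt\hbar\,y)/\hbar$ has period $\tilde a=a/\sqrt\hbar$. We have $\tilde V\asymp d^2$, where $d(y)=\operatorname{dist}(y,\tilde a\Z)$. The natural norm is
\[
\|\phi\|_\hbar:=\|\tilde\phi\|_{H^1}=\big(\|\phi\|_{L^2}^2+\hbar\|\phi'\|_{L^2}^2\big)^{1/2}.
\]

We use two classical facts. By the harmonic approximation \cite{Si}, both ends of the first band of $\tilde H$ tend to $\omega$, and the lowest Dirichlet eigenvalue on $(0,\tilde a)$ tends to $3\omega$. (The $C^2$ case follows from the smooth one by the min-max principle.) By Floquet theory \cite{Ea}, this Dirichlet eigenvalue lies in the closure of the first gap, and Hill's discriminant $D(\mu)$ equals $2$ at the bottom of the first band and $-2$ at its top.

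Let $\mu\in I=[\omega/2,2\omega]$, and let $q(f,g)=\int f'g'+(\tilde V-\mu)fg$. Let $R$ be the inverse of $\tilde H-\mu$ on $(0,\tilde a)$ with Dirichlet conditions, and $R(y,y')$ its kernel. Let $e_0,e_1$ solve $(\tilde H-\mu)e=0$ on $[0,\tilde a]$ with
\[
e_0(0)=e_1(\tilde a)=1,\qquad e_0(\tilde a)=e_1(0)=0 .
\]
They are positive in the interior, since $\mu$ is below the Dirichlet spectrum. Put
\[
b=e_1'(0)=-e_0'(\tilde a),\quad A=e_1'(\tilde a)-e_0'(0),\quad \nu=\|e_0\|_{L^2}^2+\|e_1\|_{L^2}^2,\quad \tau=\tr R .
\]
The number $b>0$ is the Wronskian of $e_0$ and $e_1$, and
\begin{equation}\label{ident}
q(e_0,e_1)=-b,\quad q(e_0,e_0)+q(e_1,e_1)=A,\quad D=\frac Ab,\quad e_0(y)e_1(y)=bR(y,y).
\end{equation}

\begin{lemma}\label{L1}
The following statements hold uniformly in $\mu\in I$.
\begin{itemize}
\item[i.] $\|R\|_{L^2\to H^1}\le C$, $R(y,y)\le C$ and $\tau\asymp|\log\hbar|$.
\item[ii.] $\|e_i\|_{H^1}\le C$, $e_i\le Ce^{-d}$, and $e_i\ge1/2$ on an interval of fixed length. In particular $\nu\asymp1$.
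\item[iii.] $\hbar\log b\to-S_0$ as $\hbar\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
i. The lowest Dirichlet eigenvalue exceeds $5\omega/2$. Hence
\[
q(f,f)\asymp\int f'^2+(1+d)^2f^2,\qquad f\in H^1_0(0,\tilde a),
\]
which bounds $R$. We have $R(y,y)=\sup_f f(y)^2/q(f,f)$. Let $l=1/(1+d(y))$. The Sobolev inequality on $[y-l,y+l]$ gives $R(y,y)\le Cl$. If $d(y)\ge1$, a tent function supported on this interval gives $R(y,y)\ge cl$. Integration in $y$ yields $\tau\asymp\log\tilde a$.

ii. Fix a smooth $\vartheta$ on $[0,\infty)$ which equals $1$ at $0$ and vanishes on $[1,\infty)$. Then $e_0=\vartheta-R(\tilde H-\mu)\vartheta$ is bounded in $H^1$. So it is bounded, and it is at least $1/2$ on a fixed interval. Since $\tilde V-\mu\ge1$ where $d\ge C$, the maximum principle gives $e_0\le C(e^{-y}+e^{y-\tilde a})$. The same argument applies to $e_1$.

iii. Fix a small $\delta>0$ and let $S(x)=\int_0^x\sqrt V$. On $\delta\le x\le a-\delta$ the function
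\[
e^{-(1-\delta)(S(x)-S(\delta))/\hbar}+e^{-(1-\delta)(S(a-\delta)-S(x))/\hbar}
\]
is a supersolution of $H-\hbar\mu$, and it is at least $1$ at the endpoints. So a fixed multiple of it dominates $e_0$ and $e_1$. We evaluate $b=e_0e_1/R(y,y)$ at the point where $S=S_0/2$, use $R(y,y)\ge c/\tilde a$, and let $\delta\to0$. This gives $\limsup\hbar\log b\le-S_0$.

Conversely, $f(y)=y\exp\big(\hbar^{-1}\int_0^{\sqrt\hbar y}\sqrt{V+\delta}\,dx\big)$ satisfies $f''\ge\tilde Vf$ for $y\ge0$, and it has the same Cauchy data at $0$ as $e_1/b$. Sturm comparison gives $1/b\le f(\tilde a)$, so $\liminf\hbar\log b\ge-S_0$.
\end{proof}

We set $B=b/\nu$ and
\begin{equation}\label{theta}
\theta=\eps\,\tau(\mu_*)\asymp\eps|\log\hbar| .
\end{equation}

\begin{lemma}\label{L2}
We have $\hbar\log\eps\to-S_0$. If $\mu=\mu_*-\eps E$ with $E$ in a bounded set, then
\[
D(\mu)=E+\theta(E^2-4)+\asy(\eps),\qquad B(\mu)=\eps\big(1-\theta E+\asy(\eps)\big).
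\]
\end{lemma}

\begin{proof}
We have $\partial_\mu e_i=Re_i\in H_0^1$, and $e_i$ is $q$-orthogonal to $H^1_0$. So \eqref{ident} gives
\[
\partial_\mu A=-\nu,\qquad \partial_\mu b=\langle e_0,e_1\rangle=b\tau .
\]
Also $\partial_\mu\nu=\asy(1)$ and $\partial_\mu\tau=\tr R^2=\asy(\tau)$. At the band edges, $A(\mu_*\mp2\eps)=\pm2b(\mu_*\mp2\eps)$. Subtracting these equalities we get $\eps\asymp b(\mu_*-2\eps)+b(\mu_*+2\eps)$, and Lemma \ref{L1}-iii gives the first assertion. In particular $\theta^{1+\delta}=o(\eps)$ for every $\delta>0$.

Let a star denote values at $\mu_*$. Taylor's formula gives
\[
A=A_*+\nu_*\eps E+\asy(\eps^2),\qquad b=b_*\big(1-\theta E+\asy(\eps)\big),
\]
so $b_*\asymp\eps$. The equalities $A=Eb$ at $E=\pm2$ now give $b_*=\nu_*\eps+\asy(\eps^2)$ and $A_*=-4\theta b_*+\asy(\eps^2)$. Therefore $D=(E-4\theta)(1+\theta E)+\asy(\eps)$, and both expansions follow.
\end{proof}

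Let $w_0$ be equal to $\nu^{-1/2}e_0(y)$ on $[0,\tilde a]$, to $\nu^{-1/2}e_1(y+\tilde a)$ on $[-\tilde a,0]$, and to zero elsewhere. Then $\|w_0\|_{L^2}=1$. Put
\[
w_j=w_0(\cdot-j\tilde a),\qquad J_\mu\mathbf c=\sum_jc_jw_j,\qquad M=\int w_0^{p+1}\asymp1 .
\]
Let $H^1_D$ be the space of $H^1$ functions vanishing on $\tilde a\Z$. Every $\varphi\in H^1(\R)$ has a unique decomposition
\begin{equation}\label{dec}
\varphi=J_\mu\mathbf c+\chi,\qquad c_j=\nu^{1/2}\varphi(j\tilde a),\quad\chi\in H_D^1,\qquad \|\mathbf c\|+\|\chi\|_{H^1}\asymp\|\varphi\|_{H^1}.
\end{equation}
By \eqref{ident},
\begin{equation}\label{form}
q(J_\mu\mathbf c,J_\mu\mathbf c'+\chi)=B\langle(D-\T)\mathbf c,\mathbf c'\rangle,\qquad J_\mu^*J_\mu=1+\tau B\,\T ,
\end{equation}
where the adjoint is taken in $L^2$. For $\mu=\mu_*+\asy(\eps)$, Lemmata \ref{L1} and \ref{L2} give
\begin{equation}\label{overlap}
w_jw_{j+1}\le C\eps,\qquad \int w_j^r\le C_r\quad\text{for every }r>0 .
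\end{equation}

Let $\Pi$ be the spectral projection of $\tilde H$ on the first band. With $J=J_{\mu_*}$, we define
\[
\U=\Pi J\,(J^*\Pi J)^{-1/2}.
\]
We denote by $\tilde u_j$ the image under $\U$ of the $j$-th basis vector, and by $u_j$ the corresponding function of $x$.

\begin{lemma}\label{L3}
The $u_j=u_0(\cdot-ja)$ are real and form an orthonormal basis of the spectral subspace of the first band. For $\mu=\mu_*+\asy(\eps)$,
\[
\big\|J_\mu-\U\big(1+\tfrac\theta2\T\big)\big\|_{\ell^2\to H^1}\le C\eps,\qquad \int|\tilde u_0|^{p+1}=M+\asy(\eps).
\]
\end{lemma}

\begin{proof}
Take $\mu=\mu_*$ and $f=(1-\Pi)J\mathbf c$. On the range of $1-\Pi$ we have $\tilde H\ge5\omega/2$. By \eqref{dec} and \eqref{form},
\[
\|f\|_{H^1}^2\le Cq(f,f)=Cq(J\mathbf c,f)\le C\eps\|\mathbf c\|\,\|f\|_{H^1}.
\]
So $(1-\Pi)J=\asy(\eps)$ from $\ell^2$ to $H^1$, and $J^*\Pi J=1+\theta\T+\asy(\eps)$. Hence $\U$ is a well defined isometry into $L^2$, and $\U=J(1-\frac\theta2\T)+\asy(\eps)$. It commutes with conjugation and with lattice translations. The band is simple, so the Bloch representation shows that an orthonormal family formed by all the translates of one function is complete in the range of $\Pi$.

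Since $\partial_\mu e_i=Re_i$, we have $J_\mu=J+\asy(\eps)$, and the first estimate follows. In particular $\tilde u_0=w_0-\frac\theta2(w_1+w_{-1})+\asy(\eps)$ in $H^1$. The second estimate follows from Taylor's formula, because $\int w_0^pw_{\pm1}=\asy(\eps)$ and $\theta^2=\asy(\eps)$.
\end{proof}

\section{Derivation of the Bose-Hubbard model for all solitons}\label{Sec3}

\begin{hypothesis}[Multiscale limit]\label{H2}
The real numbers $E$ and $\eta\ne0$ are fixed, and
\[
\lambda=\lambda_*-\beta E,\qquad \gamma=\eta\beta/C_0,\qquad C_0=\|u_0\|_{L^{2\sigma+2}}^{2\sigma+2}.
\]
\end{hypothesis}

A \emph{soliton} is a real solution $F\in\ell^2\setminus\{0\}$ of \eqref{DNLS} with $|E|>2$. It is \emph{degenerate} if
\[
L_+=E-\T+p\eta|F|^s
\]
has a kernel in $\ell^2$. Otherwise $L_+$ is invertible on $\ell^2$ and on $\ell^1$, since it is a compact perturbation of $E-\T$. Thus non-degeneracy is Hypothesis 3 of \cite{FS}. For $|E|\le2$ that hypothesis never holds, because $0$ belongs to the essential spectrum of $L_+$.

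Multiplying \eqref{DNLS} by $F_j$ and summing, we see that $\eta E<0$ for every soliton. We replace $F_j$ by $|\eta|^{1/s}F_j$ if $E>2$, and $(E,F_j)$ by $(-E,(-1)^j\eta^{1/s}F_j)$ if $E<-2$. This preserves degeneracy and leads to
\begin{equation}\label{NF}
EF-\T F=N(F),\qquad E>2 .
\end{equation}
Hence the set ${\mathcal E}_\sigma$ of energies at which a degenerate soliton exists, for some $\eta$, is symmetric and depends only on $\sigma$.

Our main result is the following.

\begin{theorem}\label{Main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\sigma>0$. The set ${\mathcal E}_\sigma$ is bounded and countable, and the following holds.
\begin{itemize}
\item[(a)] Let $F$ be any soliton with $E\notin{\mathcal E}_\sigma$, or more generally any non-degenerate soliton. There is $r>0$ such that, for all small $\hbar$, equation \eqref{NLS} has exactly one real solution $\phi\in H^1(\R)$ with $\|\phi-\sum_jF_ju_j\|_\hbar\le r$. With $\theta$ as in \eqref{theta}, it satisfies
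\begin{equation}\label{exp}
\Big\|\phi-\sum_j(F_j+\theta G_j)u_j\Big\|_\hbar\le C\,\frac\beta\hbar,
\end{equation}
where $G=\frac12\T F-\frac E{2\sigma}F-(E^2-4)L_+^{-1}F\neq0$. Moreover,
\begin{equation}\label{sharp}
\Big\|\phi-\sum_jF_ju_j\Big\|_{L^2}\asymp\frac{\beta|\log\hbar|}{\hbar},\qquad
\Big\|\phi-\sum_jF_ju_j\Big\|_{H^1}\asymp\frac{\beta|\log\hbar|}{\hbar^{3/2}} .
\end{equation}
\item[(b)] There are numbers $2<E_0<E_1<\dots$ in ${\mathcal E}_\sigma$ with the following property. For $E=-E_n$ and every $\eta>0$ there are a soliton $F$ and $r>0$ such that, for all small $\hbar$, equation \eqref{NLS} has no solution with $\|\phi-\sum_jF_ju_j\|_\hbar\le r$.
\end{itemize}
The constants and the range of $\hbar$ may depend on $V$, $\sigma$, $E$, $\eta$ and $F$.
\end{theorem}

\begin{remark}
An $H^1$ solution of \eqref{NLS} is real up to a constant phase, since the Wronskian of $\phi$ and $\bar\phi$ vanishes. So it suffices to consider real solutions, also in (b). If $\|F\|=1$ in (a), then $\|\phi\|_{L^2}=1+\asy(\theta)$. As in \cite{FS}, one normalizes $\phi$ by changing $\gamma$, here by a factor $1+\asy(\theta)$.
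\end{remark}

\begin{remark}
Our $\lambda_*$ and $\beta$ are read off from the spectrum of $H$. In \cite{FS} the corresponding constants and the basis are defined through an auxiliary single-well operator. By the estimates in Section 2 of that paper, they give the band edges up to $\beta\,\asy(e^{-c/\hbar})$. The first basis function of \cite{FS} is exponentially close to the single-well ground state, and the latter is exponentially close to $w_0$, by \eqref{dec} and Lemma \ref{L1}-i. Hence estimate \eqref{stab} below gives existence and uniqueness in (a), with an exponentially small error, also with the conventions of \cite{FS}. The exact order \eqref{sharp} and part (b) refer to Hypothesis \ref{H2}.
\end{remark}

The exceptional set can also be described in terms of $\eta$, which is the ratio $U/J$ of the Bose-Hubbard model. Moreover, degenerate points of a branch are recovered if the energy is allowed to move.

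\begin{corollary}\label{Cor}
Assume Hypothesis \ref{H1} and let $\sigma>0$.
\begin{itemize}
\item[i.] For all but countably many $\eta$, the conclusion of Theorem \ref{Main}(a) holds for every soliton with $\|F\|=1$.
\item[ii.] Fix $\eta$, and let $(E,F)$ lie on a non-constant continuous path of solitons in $\R\times\ell^2$. Then there are $E_\hbar\to E$ and solutions $\phi_\hbar$ of \eqref{NLS}, with $\lambda=\lambda_*-\beta E_\hbar$ and $\gamma=\eta\beta/C_0$, such that $\|\phi_\hbar-\sum_jF_ju_j\|_\hbar\to0$.
\end{itemize}
\end{corollary}

We do not know whether solitons lying on no such path exist. We also do not treat lattices of dimension two or more; the proof of Lemma \ref{L5} uses the dimension in an essential way.

\subsection{Proof of Theorem \ref{Main}(a) for non-degenerate solitons}

For $\varphi=\tilde\phi$, equation \eqref{NLS} reads
\begin{equation}\label{NLSy}
(\tilde H-\mu)\varphi+gN(\varphi)=0,\qquad\mu=\lambda/\hbar,\quad g=\gamma\hbar^{-1-\sigma/2}.
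\end{equation}

\begin{lemma}\label{L4}
Let $\mu=\mu_*+\asy(\eps)$ and $g=\asy(\eps)$, and fix $\Lambda>0$. For small $\hbar$ there are $C^1$ maps $\hat\chi$ and ${\mathcal R}$, from the ball $\|\mathbf c\|<\Lambda$ to $H^1_D$ and $\ell^2$ respectively, with
\[
\|\hat\chi\|_{H^1}+\|{\mathcal R}\|\le C\eps,\qquad\|{\mathcal R}'\|_{\ell^2\to\ell^2}\le C\eps^{s'},
\]
and with the following property. A function \eqref{dec} with $\|\mathbf c\|<\Lambda$ and $\|\chi\|_{H^1}\le1$ solves \eqref{NLSy} if and only if $\chi=\hat\chi(\mathbf c)$ and
\begin{equation}\label{red}
D\mathbf c-\T\mathbf c+\hat\eta N(\mathbf c)+{\mathcal R}(\mathbf c)=0,\qquad\hat\eta=gM/B .
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J_\mu$ and let $R$ act cell by cell. We test \eqref{NLSy} against $H^1_D$ and against the $w_j$. By \eqref{form}, the equation is equivalent to
\[
\chi=-gRN(J\mathbf c+\chi),\qquad B(D-\T)\mathbf c+gJ^*N(J\mathbf c+\chi)=0 .
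\]
The function $N'(t)=p|t|^s$ is locally H\"older continuous with exponent $s'$, and $H^1\subset L^\infty$. So $N:H^1\to L^2$ is $C^1$, and its derivative is $s'$-H\"older on bounded sets. The first equation is therefore solved by contraction in the unit ball of $H^1_D$. Its solution $\hat\chi(\mathbf c)$ is $C^1$, and $\hat\chi$ and $\hat\chi'$ are $\asy(\eps)$. The second equation becomes \eqref{red}, with
\[
{\mathcal R}(\mathbf c)=\frac gB\big[J^*N(J\mathbf c+\hat\chi(\mathbf c))-MN(\mathbf c)\big],\qquad \frac gB=\asy(1).
\]
Dropping $\hat\chi$ changes ${\mathcal R}$ by $\asy(\eps)$ and ${\mathcal R}'$ by $\asy(\eps^{s'})$. On the cell between the sites $j$ and $i=j\pm1$ we have $J\mathbf c=c_jw_j+c_iw_i$, and \eqref{overlap} gives
\begin{align*}
|N(J\mathbf c)-N(c_jw_j)|\,w_j&\le C\eps|c_i|(w_j+w_i)^s,\\
|N'(J\mathbf c)-N'(c_jw_j)|\,w_j^2&\le C\eps^{s'}w_j^{2-s'},\\
N'(J\mathbf c)\,w_jw_i&\le C\eps(w_j+w_i)^s.
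\end{align*}
After integration, the first line bounds $J^*N(J\mathbf c)-MN(\mathbf c)$. The other two bound the entries of its derivative, which is a tridiagonal matrix.
\end{proof}

Let $F$ be a non-degenerate soliton and $\Lambda=\|F\|+1$, and suppose that $(D,\hat\eta)\to(E,\eta)$. Subtract from $\mathbf c$ the image under $L_+^{-1}$ of the left side of \eqref{red}. For small $\hbar$ this defines a contraction of a fixed ball $\|\mathbf c-F\|\le r_0$. So \eqref{red} has exactly one solution in this ball, and
\begin{equation}\label{stab}
\|\mathbf c-F\|\le C\big(|D-E|+|\hat\eta-\eta|+\eps\big).
\end{equation}
By \eqref{dec} and Lemma \ref{L3}, if $r$ is small, then $\|\varphi-\U F\|_{H^1}\le r$ implies $\|\mathbf c-F\|\le r_0$ and $\|\chi\|_{H^1}\le1$. This proves existence and uniqueness.

Under Hypothesis \ref{H2} we have $g=\eta\eps/\int|\tilde u_0|^{p+1}$. Lemmata \ref{L2} and \ref{L3} then give
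\begin{equation}\label{par}
D=E+\theta(E^2-4)+\asy(\eps),\qquad\hat\eta=\eta(1+\theta E)+\asy(\eps).
\end{equation}
So the above applies and $\mathbf c-F=\asy(\theta)$. We expand \eqref{red} at $F$ and use $\theta^{1+s'}=\asy(\eps)$:
\[
L_+(\mathbf c-F)=-\theta(E^2-4)F-\theta E\eta N(F)+\asy(\eps).
\]
Now $L_+F=s\eta N(F)$, and $\varphi=\U(1+\frac\theta2\T)\mathbf c+\asy(\eps)$ in $H^1$. This gives \eqref{exp}.

To see that $G\ne0$, we compute from \eqref{DNLS}
\[
L_+G+(E^2-4)F=\tfrac\eta2\big(p|F|^s\,\T F-\T N(F)\big)-E\eta N(F).
\]
As $j\to+\infty$, $|F_j|$ is asymptotic to a non-zero decaying exponential (see \eqref{amp} below). So the $j$-th entry on the right is $o(|F_j|)$. Since $E^2\ne4$, it follows that $L_+G\neq0$.

Finally, $\|\U G\|_{L^2}=\|G\|$, $\|\U G\|_{H^1}\le C$ and $\|\U G\|_{L^\infty}\ge c$. The inequality $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$ gives $\|(\U G)'\|_{L^2}\asymp1$. Since $\eps=o(\theta)$, \eqref{sharp} follows from \eqref{exp} on returning to the variable $x$.
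\hfill\qed

\subsection{On the validity of the non-degeneracy hypothesis and proof of Corollary \ref{Cor}}

The following result completes the proof of Theorem \ref{Main}, apart from (b).

\begin{theorem}\label{Count}
For every $\sigma>0$, the set of pairs $(E,F)$ such that $F$ is a degenerate soliton of \eqref{NF} is countable, and their energies are bounded.
\end{theorem}

In this subsection $E=2\cosh\kappa$, where $\kappa\in\C$ and $k=\re\kappa>0$. For a complex sequence $W\in\ell^1$, consider the linear equation
\begin{equation}\label{lin}
F_{j+1}+F_{j-1}=(E-W_j)F_j .
\end{equation}
Its Jost solution at $+\infty$ is $e^{-\kappa j}m_j$, where $m=m(\kappa,W)$ solves the Volterra equation
\begin{equation}\label{Volt}
m_j=1-\sum_{l>j}\frac{1-e^{-2\kappa(l-j)}}{2\sinh\kappa}\,W_lm_l .
\end{equation}
The kernel is bounded by $1/\sinh k$. Iteration shows that $m$ is holomorphic in $(\kappa,W)$ and that
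\begin{equation}\label{Jost}
|m_j-1|\le\exp\Big(\frac1{\sinh k}\sum_{l>j}|W_l|\Big)-1 .
\end{equation}
Since Wronskians are constant, every solution of \eqref{lin} which tends to zero at $+\infty$ is a multiple of the Jost solution. The same holds at $-\infty$.

We call \emph{state} a triple $Y=(\kappa,F,W)\in\C\times\ell^\infty\times\ell^1$, with $k>0$ and $F\ne0$, which satisfies \eqref{lin} and
\[
|W_j|=|F_j|^s\qquad\text{for all }j .
\]
No condition is imposed on the phases of the $W_j$. Every state has amplitudes
\begin{equation}\label{amp}
z_\pm=\lim_{j\to\pm\infty}F_je^{\kappa|j|}\ne0 .
\end{equation}
A state is \emph{degenerate} if \eqref{lin}, with $pW$ in place of $W$, has a non-zero solution which tends to zero at both ends.

A real solution of \eqref{NF} which tends to zero decays exponentially, by the maximum principle. So a soliton of \eqref{NF} defines a state, with $\kappa>0$ and $W=|F|^s$, and the two notions of degeneracy agree. If such a soliton vanishes at a site, the recurrence shows that it is odd about that site. Two zeros would make it periodic. Hence, after a translation, its zero set $Z=\{j:F_j=0\}$ is $\emptyset$ or $\{0\}$. We fix one of these two sets $Z$.

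\begin{lemma}\label{L5}
\begin{itemize}
\item[i.] Every state satisfies $|F_j|^s\le|E|+2$.
\item[ii.] On the set of degenerate states, $|E|$ is bounded, and hence so is $k$.
\item[iii.] If $\kappa$ stays in a compact subset of $\{\re\kappa>0\}$, then all states satisfy
\[
|F_j|\le C|z_\pm|e^{\mp kj}\quad(j\in\Z),\qquad|z_+z_-|\ge c .
\]
\end{itemize}
\end{lemma}

\begin{proof}
i. At a site where $|F_j|$ is maximal, \eqref{lin} gives $|E-W_j|\le2$.

ii. At a site where the modulus of the decaying solution is maximal, we have $|E-pW_j|\le2$. At this site $|W_j|\ge(|E|-2)/p$ and $|E-W_j|\ge(s|E|-2)/p$. If $|E|$ is large, \eqref{lin} and i.\ give
\[
\frac{s|E|-2}p\Big(\frac{|E|-2}p\Big)^{1/s}\le|E-W_j|\,|F_j|\le2(|E|+2)^{1/s},
\]
which is false for large $|E|$.

iii. We have $F_j=z_+e^{-\kappa j}m_j$. For $\delta>0$ small, we claim that $|m_j|\le2$ whenever $|z_+|e^{-kj}\le\delta$. This is true for large $j$. If it is true at all $l>j$, then \eqref{Volt} gives
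\[
|m_j|\le1+\frac{2(2\delta)^s}{\sinh k}\sum_{n\ge1}e^{-skn}\le2 .
\]
The claim follows by downward induction. At the remaining sites $|z_+|e^{-kj}>\delta$, and the desired bound follows from i. The same argument applies to $z_-$. Multiplying the two bounds we get $|F_j|^2\le C|z_+z_-|$. Finally, $(E-\T)F=WF$ in $\ell^2$ implies $\max|F_j|^s\ge\operatorname{dist}(E,[-2,2])\ge c$.
\end{proof}

Next we describe nearby states by finitely many coordinates, on a polydisc of uniform size.

\begin{lemma}\label{L6}
Given $k_0,\Lambda>0$ there is an integer $K\ge1$ with the following property. Let $Y^0=(\kappa^0,F^0,W^0)$ be a state with zero set $Z$ such that $\re\kappa^0\ge2k_0$ and $|F_j^0|\le\Lambda e^{-2k_0|j|}$. Consider the polydisc
\[
P=\big\{\xi=\big(\kappa,(t_j)_{|j|\le K,\,j\notin Z}\big):\ |\kappa-\kappa^0|<k_0,\ |t_j|<1\big\}.
\]
There are holomorphic functions $t_j(\xi)$, $|j|>K$, which vanish at the centre and satisfy $|t_j|\le3+k_0|j|$, such that the triple $Y(\xi)=(\kappa,F,W)$ given by
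\begin{equation}\label{chart}
F_j=F_j^0e^{t_j},\qquad W_j=W_j^0e^{st_j}\qquad(F_j=W_j=0\text{ on }Z)
\end{equation}
has these properties.
\begin{itemize}
\item[i.] The map $\xi\mapsto Y(\xi)$ is holomorphic and injective. The limits $z_\pm$ exist and are holomorphic and zero-free on $P$. The set ${\mathcal A}$ of those $\xi$ for which $Y(\xi)$ is a degenerate state is an analytic subset of $P$.
\item[ii.] Let $Y\to Y^0$ through states with zero set $Z$, either along solitons of \eqref{NF} or along a holomorphic disc of states through $Y^0$. Then eventually $Y=Y(\xi)$, with $\xi$ tending to the centre of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the sites $j>K$; the sites $j<-K$ are handled in the same way. For $\mathbf r=(r_j)_{j>K}$ with $\|\mathbf r\|_{\ell^\infty}<2$, put
\begin{equation}\label{tj}
t_j=t_K-(\kappa-\kappa^0)(j-K)+r_j,
\end{equation}
and define $W_j$ by \eqref{chart}. Then $\sum_{j>K}|W_j|\le\Lambda^se^{3s}\sum_{j>K}e^{-sk_0j}$. For $j\ge K$, the number $m_j=m_j(\kappa,W)$ depends only on $\kappa$ and these $W_l$, and it is close to $1$ by \eqref{Jost}. With $m^0=m(\kappa^0,W^0)$ and principal logarithms, consider the equation
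\begin{equation}\label{fp}
r_j=\log\frac{m_j}{m_K}-\log\frac{m_j^0}{m_K^0},\qquad j>K .
\end{equation}
The right side is holomorphic in $(\xi,\mathbf r)$. It is as small as we wish in $\ell^\infty$ if $K=K(k_0,\Lambda)$ is large. By the Cauchy estimates it is a contraction of the closed unit ball. Its fixed point is holomorphic in $\xi$ and vanishes at the centre.

Since $F^0$ is a multiple of the Jost solution for $(\kappa^0,W^0)$, we obtain
\[
F_j=F_Ke^{-\kappa(j-K)}m_j/m_K\quad(j\ge K),\qquad z_+=F_Ke^{\kappa K}/m_K .
\]
So \eqref{lin} holds for $|j|>K$, while $|W_j|=|F_j|^s$ holds for all $j$. The map $\xi\mapsto Y(\xi)$ is holomorphic because $F_j$ and $W_j$ decay exponentially, uniformly in $\xi$. It is injective because $|t_j|<1$ for $|j|\le K$. The set ${\mathcal A}$ is defined by the equations \eqref{lin} with $|j|\le K$, together with the vanishing of the Wronskian of the two Jost solutions for $(\kappa,pW)$. This proves i.

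Now let $Y$ be as in ii. Define $t_j=\log(F_j/F_j^0)$ for $|j|\le K$, $j\notin Z$. Define $\mathbf r$ by \eqref{fp}, using the actual $(\kappa,W)$ of $Y$, and the remaining $t_j$ by \eqref{tj}. Then $\xi$ tends to the centre, $\mathbf r\to0$ in $\ell^\infty$, and $F_j=F_j^0e^{t_j}$ for all $j\notin Z$. We claim that also $W_j=W_j^0e^{st_j}$. For solitons this holds because the $t_j$ are real. Along a disc, the quotient $W_j/(W_j^0e^{st_j})$ is holomorphic, has modulus one and equals $1$ at $Y^0$, so it is identically $1$. Thus $\mathbf r$ is the fixed point found above, and $Y=Y(\xi)$.
\end{proof}

Let ${\mathcal A}'$ be the set of non-isolated points of ${\mathcal A}$; it is closed in $P$. Through every non-isolated point of an analytic set there passes a non-constant holomorphic disc contained in the set \cite{Ch}. Such a disc is contained in ${\mathcal A}'$.

Let ${\mathcal P}$ be the set of states which lie on a non-constant holomorphic disc in $\C\times\ell^\infty\times\ell^1$ made of degenerate states with zero set $Z$. Lemma \ref{L6} shows that
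\begin{equation}\label{pers}
Y({\mathcal A}')\subset{\mathcal P},\qquad\text{and the centre of $P$ belongs to ${\mathcal A}'$ if $Y^0\in{\mathcal P}$.}
\end{equation}

\begin{lemma}\label{L7}
The set ${\mathcal P}$ is empty.
\end{lemma}

\begin{proof}
Suppose that $Y^*=(\kappa^*,F^*,W^*)\in{\mathcal P}$. By Lemma \ref{L5}-ii we can choose $\varrho$ such that $k\le\varrho-1$ for all degenerate states. Put
\[
\kappa_1=\kappa^*+\varrho,\qquad k_0=\tfrac13\min(1,\re\kappa^*),\qquad{\mathcal D}=\{\kappa:|\kappa-\kappa_1|\le\varrho+2k_0\}.
\]
Then $\re\kappa\ge k_0$ on ${\mathcal D}$, and $|\kappa-\kappa_1|\ge1$ for all degenerate states. Let ${\mathcal P}_{\mathcal D}$ be the part of ${\mathcal P}$ where $\kappa\in{\mathcal D}$. For $\delta>0$ define
\[
\Psi=-\log|z_+z_-|+\sum_{j\notin Z}2^{-|j|}\big(\log|F_j|+|F_j|^2\big),\qquad\Phi=|\kappa-\kappa_1|^{-2}+\delta\Psi .
\]
The series converges by \eqref{amp}. By Lemma \ref{L5}, the quantities $-\log|z_+z_-|$ and $|F_j|$ are bounded above on ${\mathcal P}_{\mathcal D}$, uniformly in $j$. Hence so are $\Psi$ and $\Phi$.

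Let $Y^0\in{\mathcal P}_{\mathcal D}$ satisfy $\Phi(Y^0)\ge\Phi(Y^*)$. All constants below are independent of $Y^0$. First,
\[
|\kappa^0-\kappa_1|^{-2}\ge\varrho^{-2}-C\delta .
\]
We fix $\delta$ so small that this implies $|\kappa^0-\kappa_1|\le\varrho+k_0$. In particular $\re\kappa^0\ge2k_0$.

Second, $\delta\Psi(Y^0)\ge\Phi(Y^*)-1$. Since the terms of $\Psi$ have summable upper bounds, each of them is bounded below. That is,
\[
|z_+z_-|\le C,\qquad|F_j^0|\ge\alpha_j>0\quad(j\notin Z),
\]
for suitable constants $\alpha_j$. Lemma \ref{L5}-iii at $j=1$ gives $|z_\pm|\ge c$, and therefore $|z_\pm|\le C$. The same lemma then gives $|F^0_j|\le\Lambda e^{-2k_0|j|}$. So Lemma \ref{L6} applies to $Y^0$ with a fixed $K$. On the polydisc $P$ we have $\kappa\in{\mathcal D}$ and $\kappa\ne\kappa_1$.

On $P$, the functions $\log|z_+z_-|$ and $\sum2^{-|j|}\log|F_j|$ are pluriharmonic, and $\sum2^{-|j|}|F_j|^2$ is plurisubharmonic. Also $\partial_\kappa\partial_{\bar\kappa}|\kappa-\kappa_1|^{-2}=|\kappa-\kappa_1|^{-4}$. Put
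\[
Q(\xi)=|\kappa-\kappa^0|^2+\sum_{|j|\le K}|F_j-F_j^0|^2,\qquad\delta_1=\tfrac12\min\big\{(\varrho+2k_0)^{-4},\,2^{-K}\delta\big\}.
\]
Then $\Phi(Y(\xi))-\delta_1Q(\xi)$ is continuous and strictly plurisubharmonic on $P$.

Let $P_1$ be the closed polydisc with the same centre and half the radii. The compact set ${\mathcal A}'\cap P_1$ contains the centre, by \eqref{pers}. The maximum of $\Phi-\delta_1Q$ on this set is not attained in the interior of $P_1$. Indeed, a strictly plurisubharmonic function has no local maximum along a non-constant holomorphic disc. So there is $\xi\in{\mathcal A}'\cap\partial P_1$ such that
\[
\Phi(Y(\xi))\ge\Phi(Y^0)+\delta_1Q(\xi).
\]
At this point either $|\kappa-\kappa^0|=k_0/2$, or $|t_j|=1/2$ for some $|j|\le K$. In the latter case $|F_j-F_j^0|\ge c\,\alpha_j$. Hence $\Phi(Y(\xi))\ge\Phi(Y^0)+c$. But $Y(\xi)\in{\mathcal P}_{\mathcal D}$ by \eqref{pers}, and $\Phi(Y^0)$ can be taken arbitrarily close to the finite supremum of $\Phi$ on ${\mathcal P}_{\mathcal D}$. This is a contradiction.
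\end{proof}

\begin{proof}[Proof of Theorem \ref{Count}]
Boundedness is Lemma \ref{L5}-ii. Let $Y^0$ be a degenerate soliton with zero set $Z$. By \eqref{amp}, Lemma \ref{L6} applies to it with $k_0=\kappa^0/2$. If $Y^0$ were a limit of other degenerate solitons with zero set $Z$, the centre of $P$ would belong to ${\mathcal A}'$, by Lemma \ref{L6}-ii. Then $Y^0\in{\mathcal P}$, against Lemma \ref{L7}. So these solitons form a discrete subset of the separable space $\C\times c_0\times\ell^1$, and they are countable. There are two choices of $Z$ and countably many translations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
A degenerate soliton of \eqref{DNLS} of norm one corresponds to a degenerate soliton of \eqref{NF} of norm $|\eta|^{1/s}$. By Theorem \ref{Count} this happens for only countably many $\eta$, which proves i. In ii., every neighbourhood of $(E,F)$ contains uncountably many points of the path. So $(E,F)$ is a limit of non-degenerate solitons. Apply Theorem \ref{Main}(a) to these and use a diagonal argument.
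\end{proof}

\subsection{Exceptional energies and proof of Theorem \ref{Main}(b)}

For $n\ge0$, we say that a soliton of \eqref{NF} is of \emph{type $n$} if
\[
F_{-n}=0,\qquad(-1)^{j-1}F_j>0\quad(-n<j\le1),\qquad F_1>F_2>\dots>0 .
\]
It is then odd about $-n$. The equation gives
\begin{equation}\label{plateau}
|F_j|^p=E|F_j|+|F_{j+1}|+|F_{j-1}|\quad(-n<j\le0),\qquad F_1^s\ge E-1,\qquad F_2^s<E .
\end{equation}
We shall use two simple facts about real solutions of the recurrence \eqref{NF}.
\begin{itemize}
\item[(S)] If $F_j=F_{j+1}$, then $F$ is even about $j+\frac12$. In particular $F_0=F_{2j+1}$.
\item[(T)] If $F_j\to0$ at $+\infty$, $F_i>0$, and $|F_j|^s<E-2$ for $j>i$, then $F_i>F_{i+1}>\dots>0$.
\end{itemize}
In the situation of (T), $F$ has no negative minimum on $j>i$. So it is non-negative, convex and non-increasing on $j\ge i$. It cannot have two consecutive zeros, so it is positive, strictly convex and strictly decreasing there.

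By (T), being of type $n$ is an open condition, in $\R\times\ell^2$, among the solitons which are odd about $-n$.

\begin{lemma}\label{L8}
For every $n\ge0$ there is a least energy $E_n>2$ at which a soliton of type $n$ exists. Moreover $E_n<E_{n+1}$.
\end{lemma}

\begin{proof}
For $f=E^{-1/s}F$ the equation reads $f-N(f)=E^{-1}\T f$. At $E^{-1}=0$, take the solution which is odd about $-n$, equals $(-1)^{j-1}$ for $-n<j\le1$ and vanishes for $j\ge2$. The linearization there is diagonal, with entries $1$ and $-s$. The implicit function theorem in the odd subspace, together with (T), gives a soliton of type $n$ for large $E$.

Let $E_n\ge2$ be the infimum of the energies of such solitons. By Lemma \ref{L5}-i, a minimizing sequence has a subsequence which converges at every site to a solution $F$ of the recurrence with $E=E_n$. This solution is odd about $-n$. It has the required strict signs on $-n<j\le1$, and $F_1^s\ge E_n-1$, by \eqref{plateau}. On $j\ge1$ it is non-increasing, with a limit $F_\infty\ge0$ such that $F_\infty^p=(E_n-2)F_\infty$.

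Suppose that $F_\infty^s=E_n-2$. Then $F$ is concave and bounded on $j\ge1$, hence non-decreasing, hence constant. This contradicts $F_1^s\ge E_n-1$. Therefore $E_n>2$ and $F_\infty=0$. Since $F_0\le0$ and $F$ cannot have two consecutive zeros, (S) shows that $F$ is strictly decreasing on $j\ge1$. So $F$ is a soliton of type $n$.

It remains to compare $E_n$ with $E_{n+1}$. For $x>0$, put $\rho_0(x)=0$ and let $\rho_{i+1}(x)$ be the positive root $t$ of
\[
t^s-E-\rho_i(t)/t=x/t .
\]
If $\rho_i(t)/t$ is non-increasing, the left side is strictly increasing in $t$. The root is then unique and increases with $x$, and the equation shows that $x/t$ also increases with $x$. By induction, the $\rho_i$ are well defined and continuous in $(E,x)$, and $\rho_{i+1}>\rho_i$. Running the recurrence backwards and comparing with \eqref{plateau}, we see that a solution with $F_1>0$ has the pattern of type $n$ on $-n\le j\le1$ if and only if
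\[
Q_n:=F_0+\rho_n(F_1)=0 .
\]

For $E>2$ and $z>0$ there is a unique real solution $F(E,z)$ of the recurrence on $\Z$ such that $F_je^{\kappa j}\to z$ at $+\infty$. Indeed, \eqref{Volt} with $W_l=|ze^{-\kappa l}m_l|^s$ is a contraction on the set $\sup_{j\ge K}|m_j-1|\le1/2$, for $K$ large, locally uniformly in $(E,z)$. Each $F_j(E,z)$ is continuous. For small $z$ one can take $K=0$, so that $F_0>0$. By (T), the set
\[
\Omega=\{(E,z):F_1>F_2>\dots>0\}
\]
is open.

A soliton of type $n+1$ with energy $E_{n+1}$ gives a point $(E_{n+1},z)\in\Omega$ where $Q_n<Q_{n+1}=0$. So $(E',z)\in\Omega$ and $Q_n(E',z)<0$ for some $E'\in(2,E_{n+1})$. Keep $E'$ fixed and decrease $z$ as long as $(E',z)$ remains in $\Omega$. If $z$ reaches $0$, then $F_0>0$ near the end of this interval. Otherwise, at the endpoint the sequence is positive and non-increasing on $j\ge1$, with $F_j=F_{j+1}$ for some $j\ge1$. Then again $F_0>0$, by (S). In both cases $Q_n>0$ near the end, so $Q_n$ vanishes at some point of $\Omega$ with $E=E'$. Hence $E_n\le E'<E_{n+1}$.
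\end{proof}

\begin{lemma}\label{L9}
Let $F$ be a soliton of type $n$ with energy $E_n$. Then $F$ is degenerate, and for all $(E,\mathbf c)$ near $(E_n,F)$ in $\R\times\ell^2$ we have
\begin{equation}\label{fold}
E\ge E_n-C\,\|E\mathbf c-\T\mathbf c-N(\mathbf c)\| .
\end{equation}
\end{lemma}

\begin{proof}
Here $L_+=E_n-\T-p|F|^s$. If $L_+$ were invertible on sequences odd about $-n$, the implicit function theorem would give solitons of type $n$ with $E<E_n$. So there is a real odd $v\ne0$ with $L_+v=0$. It is a multiple of a Jost solution, and so it spans the kernel of $L_+$ in $\ell^2$. We prove that $\langle F,v\rangle\ne0$, adapting a sign argument used for continuous ground states (see e.g.\ \cite{CGNT}).

First, $v$ has a constant strict sign on $j\ge2$. Let $U_j=F_{j-1}-F_j$. For $j\ge2$ we have $U_j>0$, and by strict convexity
\[
(L_+U)_j=F_{j-1}^p-F_j^p-pF_j^s(F_{j-1}-F_j)>0 .
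\]
We may assume that $v_j>0$ for large $j$. If $i\ge2$ were the last site with $v_i\le0$, summation by parts would give
\[
0<\sum_{j>i}\big[v_j(L_+U)_j-U_j(L_+v)_j\big]=U_{i+1}v_i-U_iv_{i+1}<0 .
\]

Next put $h_j=v_j/F_j$ for $j>-n$, and choose the sign of $v$ so that $h_{-n+1}>0$. The equations for $F$ and $v$, together with $F_{-n}=v_{-n}=0$, give
\[
F_jF_{j+1}(h_{j+1}-h_j)=F_jv_{j+1}-F_{j+1}v_j=-s\sum_{-n<l\le j}|F_l|^{s+2}h_l .
\]
For $-n<j\le0$ we have $F_jF_{j+1}<0$. By induction, $h_j>0$ for $-n<j\le1$. Letting $j\to\infty$ gives $\sum_{l>-n}|F_l|^{s+2}h_l=0$, so $h_j<0$ for all $j\ge2$. By \eqref{plateau} and monotonicity, $|F_l|>F_2$ for $-n<l\le1$ and $|F_l|\le F_2$ for $l\ge2$. Therefore
\[
\tfrac12F_2^s\langle F,v\rangle=\sum_{l>-n}\big(F_2^s-|F_l|^s\big)F_l^2h_l<0 .
\]

It follows that the $C^1$ map
\[
\Theta(E,\mathbf c)=\big(E\mathbf c-\T\mathbf c-N(\mathbf c),\ \langle v,\mathbf c-F\rangle\big)
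\]
has an invertible derivative at $(E_n,F)$. So it has a Lipschitz local inverse. It commutes with the reflection $c_j\mapsto-c_{-2n-j}$. Hence, for small $t$, the point $\Theta^{-1}(0,t)$ is an odd soliton close to $F$. This soliton is of type $n$, so its energy is at least $E_n$. Comparing $(E,\mathbf c)$ with $\Theta^{-1}(0,\langle v,\mathbf c-F\rangle)$ gives \eqref{fold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
By Lemmata \ref{L8} and \ref{L9}, the $E_n$ are distinct elements of ${\mathcal E}_\sigma$. Let $\hat F$ be a soliton of type $n$ with energy $E_n$. Then $F_j=(-1)^j\eta^{-1/s}\hat F_j$ is a soliton of \eqref{DNLS} with $E=-E_n$.

Suppose that $\phi$ solves \eqref{NLS} and $\|\phi-\sum F_ju_j\|_\hbar\le r$, with $r$ and $\hbar$ small. By Lemma \ref{L4}, its coefficients $\mathbf c$ in \eqref{dec} solve \eqref{red}. The sequence $\hat c_j=(-1)^j\hat\eta^{1/s}c_j$ is then within $Cr+o(1)$ of $\hat F$, and
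\[
(-D)\hat{\mathbf c}-\T\hat{\mathbf c}-N(\hat{\mathbf c})=\asy(\eps).
\]
So \eqref{fold} gives $-D\ge E_n-C\eps$. On the other hand, \eqref{par} gives
\[
-D=E_n-\theta(E_n^2-4)+\asy(\eps).
\]
Since $E_n>2$ and $\theta/\eps\asymp|\log\hbar|\to\infty$, these two relations are incompatible for small $\hbar$.
\end{proof}

\begin{remark}
A different choice of the reference energy does not remove the obstruction. Replace $\lambda_*$ by $\lambda_*-\beta\delta_\hbar$, where $\delta_\hbar\to0$. Then
\[
D=E+\delta_\hbar+\theta(E^2-4)+\asy(\eps+\theta|\delta_\hbar|).
\]
Suppose that the solitons of type $n$ at $E=E_n$ and at $E=-E_n$ are both limits of solutions of \eqref{NLS}. The argument above, applied to both, forces $\delta_\hbar/\theta\to4-E_n^2$. This can happen for at most one $n$.
\end{remark}

\end{document}
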